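\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{{\mathbb C^{\times}}}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\frakL}{\mathfrak L}
\newcommand{\calO}{\mathcal O}
\newcommand{\vell}{{\vec\ell}}
\newcommand{\vm}{{\vec m}}
\newcommand{\ve}{{\vec e}}
\newcommand{\bfone}{{\mathbf 1}}
\newcommand{\bfzero}{{\mathbf 0}}
\newcommand{\bft}{{\mathbf t}}
\newcommand{\hol}{{\operatorname{hol}}}
\newcommand{\graded}{{\operatorname{graded}}}
\newcommand{\Xreg}{\frakX_{\operatorname{reg}}}
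\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Karshon--Yang filtration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Yang proposed canonical bases for unitary representations
by means of a theorem on filtrations that come from torus-equivariant
families over $\C^n$. We give a short proof of their theorem.
An elementary growth estimate replaces their analysis near fixed points
and removes their fixed point hypothesis.
We also show that the vanishing of higher cohomology that they conjectured
for Bott-Samelson families fails in an example for $\SL(3,\C)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}
\label{sec:overview}

Consider an irreducible unitary representation $V$ of a compact connected
Lie group $K$. A maximal torus $T$ splits $V$ into weight spaces,
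and one would like to split these further into lines, with few extra choices.
Such a splitting is what we mean by a \textbf{canonical basis}.

By the theorems of Borel-Weil and Demazure \cite{demazure},
$V$ is the space of holomorphic sections of a line bundle
over a Bott-Samelson manifold, say of complex dimension $n$.
An $n$ dimensional torus acts on this manifold.
Raoul Bott observed that, if the action were holomorphic,
its weight spaces would be the desired lines (see \cite[\S1]{KY}).
The action becomes holomorphic only after the complex structure
is degenerated to that of a toric manifold, the Bott tower
of Michael Grossberg \cite{GK}; see also Pasquier \cite{pasquier}.

Following a suggestion of Joseph Bernstein,
Yael Karshon and Jihyeon Jessie Yang \cite{KY}
placed both manifolds in a $(\Cx)^n$-equivariant family over $\C^n$.
Any such family, with an equivariant line bundle,
gives a $\Z^n$-indexed filtration of the space $V$ of sections
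over a generic fibre. Their main theorem \cite[Theorem~2.7]{KY} says that
the graded pieces, lifted to $V$, span $V$
if the special fibre has suitable fixed points,
and that they are independent and embed in the space of sections
over the special fibre if higher cohomology vanishes.
We prove this theorem in three steps.

\begin{enumerate}
\item
\emph{The pieces span.}
A compact set of torus elements changes lengths in the line bundle,
over a compact set, by a bounded factor.
Iterating this fact bounds the filtration on both sides at once.
This is the main simplification.
It replaces the use in \cite[2.3, 2.11--2.13, 2.19]{KY}
of Ehresmann's lemma, Hartogs' theorem, linearization at a fixed point,
continuation of Laurent coefficients, and semicontinuity of orders of vanishing.
It needs no fixed points.

\item
\emph{The pieces embed.}
As in \cite{KY}, we divide a section by the coordinates of $\C^n$
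and average over the compact torus.
The division is achieved in \cite[Appendix~A]{KY}
by a simultaneous induction on three theorems involving auxiliary sheaves;
a remark there, credited to Michel Brion, notes that it is known to experts
and follows from a Koszul complex.
We use only the exact sequence of a hypersurface.

\item
\emph{The pieces are independent.}
We approach the special fibre along one generic monomial path.
This replaces the induction of \cite[Appendix~B]{KY}.
\end{enumerate}

Beyond the basic properties of holomorphic functions,
the proof uses only the Riemann extension theorem
and the long exact sequence in sheaf cohomology.

The techniques have classical sources.
The first step is a discrete form of the estimate by which solutions
of a linear differential system with a simple pole have moderate growth
\cite[Chapter~4]{CL}.
The induction in the second step is the usual one for Hefer's lemma
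\cite[Chapter~V]{range}.
The third step is the familiar passage to an initial term.
For $n=1$ and algebraic families, the filtration is due to
David Witt Nystr\"om \cite{WN}, who bounds it by means of the direct image
of the line bundle.
The relation between multi-filtrations and equivariant vector bundles
on $\C^n$ goes back to Klyachko \cite{klyachko};
see Stelzig \cite{stelzig} for the holomorphic case.
We use neither this theory nor the coherence of direct images.

Section~\ref{sec:filtrations} and the short Appendix~\ref{app:division}
contain the theorem and its entire proof.
In Section~\ref{sec:BS} we recover the canonical bases of \cite{KY},
which remain conditional on a vanishing of cohomology.
In Section~\ref{sec:example} we show that this vanishing does not always hold.

\section{Equivariant families and their filtrations}
\label{sec:filtrations}

\subsection*{The setup}\

The definitions are those of \cite[\S2]{KY}.
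An \textbf{equivariant family} $\frakL\to\frakX\to\C^n$ consists of
a connected complex manifold $\frakX$ with a holomorphic $(\Cx)^n$-action,
an equivariant holomorphic line bundle $\frakL$ over $\frakX$,
and a proper holomorphic submersion
$$\pi=(t_1,\ldots,t_n)\colon\frakX\to\C^n$$
that is equivariant for coordinatewise multiplication on $\C^n$.
An \textbf{action} of a Lie group $H$ on the family is an action
by holomorphic automorphisms of the line bundle $\frakL\to\frakX$
that commute with $(\Cx)^n$ and preserve each $t_j$. We write
$$X_\bfzero:=\pi^{-1}(0,\ldots,0),\qquad
  X_\bfone:=\pi^{-1}(1,\ldots,1),\qquad
  \Xreg:=\pi^{-1}((\Cx)^n),$$
and $V:=\Gamma_\hol(X_\bfone,\frakL|_{X_\bfone})$.
For $\vell\in\Z^n$, put $\bft^\vell:=t_1^{\ell_1}\cdots t_n^{\ell_n}$
and $|\vell|:=\ell_1+\ldots+\ell_n$ (which may be negative).
We order $\Z^n$ coordinatewise and denote its standard basis
by $\ve_1,\ldots,\ve_n$.

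Let $\calO_\frakL$ be the sheaf of holomorphic sections of $\frakL$.
Some of our statements assume the \textbf{vanishing condition}\footnote{
Manifolds are Hausdorff and paracompact, so sheaf cohomology agrees
with the \v{C}ech cohomology that is used in \cite{KY}.}
\begin{equation}\label{vanishing}
 H^d(\frakX,\calO_\frakL)=\{0\}\quad\text{ for } 0<d<n .
\end{equation}

\subsection*{Weights and the filtration}\

The torus acts on sections by
$(\tau\cdot\sigma)(x)=\tau\cdot(\sigma(\tau^{-1}\cdot x))$.
A section $\sigma$ has \textbf{weight}~$\vell$
if $\tau\cdot\sigma=\tau^\vell\sigma$ for all $\tau\in(\Cx)^n$, that is, if
\begin{equation}\label{weight}
 \tau\cdot(\sigma(x))=\tau^\vell\,\sigma(\tau\cdot x)
 \quad\text{ for all $\tau$ and $x$.}
\end{equation}
Multiplication by $t_j$ lowers the weight by $\ve_j$.

The action map $(\Cx)^n\times X_\bfone\to\Xreg$ is a biholomorphism.
So each $s\in V$ has a unique invariant holomorphic extension to $\Xreg$,
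its \textbf{sweep} $\tilde s$, given by
$\tilde s(\tau\cdot y)=\tau\cdot(s(y))$ for $y\in X_\bfone$.
Its unique extension of weight $\vell$ is then $\bft^{-\vell}\tilde s$. Define
$$F_\vell:=\{s\in V \mid \bft^{-\vell}\tilde s
   \text{ extends holomorphically to }\frakX\}.$$
Because $\Xreg$ is dense, the extension to $\frakX$ is unique
and has weight $\vell$. Thus,
\begin{equation}\label{F}
 F_\vell=\{\,\sigma|_{X_\bfone} \mid
 \sigma\in\Gamma_\hol(\frakX,\frakL)\text{ has weight }\vell\,\},
\end{equation}
and we have a well defined linear map
$$\Phi_\vell\colon F_\vell\to\Gamma_\hol(X_\bfzero,\frakL|_{X_\bfzero}),
 \qquad \sigma|_{X_\bfone}\mapsto\sigma|_{X_\bfzero}
 \quad\text{ for $\sigma$ of weight $\vell$}.$$
This is the ``sweep, twist, extend, restrict'' map of \cite{KY}.

If $\sigma$ has weight $\vell+\ve_j$, then $t_j\sigma$ has weight $\vell$,
agrees with $\sigma$ on $X_\bfone$, and vanishes on $X_\bfzero$.
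Hence $F_{\vell+\ve_j}\subseteq\ker\Phi_\vell\subseteq F_\vell$.
So the filtration is decreasing, and
\begin{equation}\label{easy}
 F_{>\vell}:=\sum_{\vm>\vell}F_\vm
 \ =\ \sum_{j=1}^nF_{\vell+\ve_j}\ \subseteq\ \ker\Phi_\vell .
\end{equation}
The quotients $F_\vell/F_{>\vell}$ are called the \textbf{leaves},
and $V_\graded:=\bigoplus_\vell F_\vell/F_{>\vell}$.
Since $H$ preserves weights and the fibres of $\pi$,
the spaces $F_\vell$ are $H$-invariant
and the maps $\Phi_\vell$ are $H$-equivariant.

\subsection*{The main theorem}\

\begin{Theorem}\label{t:main}
Let $\frakL\to\frakX\to\C^n$ be an equivariant family on which $H$ acts.
\begin{enumerate}
\item[(a)]
We have $F_{>\vell}\subseteq\ker\Phi_\vell$ for all $\vell$,
so the maps $\Phi_\vell$ induce an $H$-equivariant map
$V_\graded\to\Gamma_\hol(X_\bfzero,\frakL|_{X_\bfzero})$.
Under the vanishing condition~\eqref{vanishing},
$F_{>\vell}=\ker\Phi_\vell$, so this map is one-to-one on every leaf.

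\item[(b)]
For every $\vell$, choose a subspace $V_\vell$ with
$F_\vell=V_\vell\oplus F_{>\vell}$,
and let $i_\vell\colon F_\vell/F_{>\vell}\to V$ take each coset
to its representative in $V_\vell$. Then
$$\textstyle\sum_\vell i_\vell\colon V_\graded\to V$$
is onto. Under the vanishing condition~\eqref{vanishing},
it is also one-to-one.
It is $H$-equivariant if the spaces $V_\vell$ are $H$-invariant.
\end{enumerate}
\end{Theorem}

The inclusion in (a) is \eqref{easy}, and the claims of equivariance
follow from the sentence before the theorem.
We prove the rest in Propositions~\ref{p:embed}, \ref{p:span},
and~\ref{p:independent}.

\begin{Remark}
Theorem~\ref{t:main} contains \cite[Theorem~2.7]{KY}.
There, cohomology is assumed to vanish in all positive degrees,
and surjectivity is proved under the ``mild technical condition''
that each factor of $(\Cx)^n$ has a fixed point in $X_\bfzero$
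with non-positive isotropy weights.
That condition is not automatic: take $\frakX=(\Cx/2^{\Z})\times\C$,
with $\Cx$ multiplying both factors.
\end{Remark}

Since $\Phi_\vell$ takes values in the sections of weight $\vell$,
the theorem gives the following.

\begin{Corollary}\label{c:lines}
Suppose that \eqref{vanishing} holds and that the $(\Cx)^n$ weight spaces
of $\Gamma_\hol(X_\bfzero,\frakL|_{X_\bfzero})$ have dimension at most one.
Then $V=\bigoplus_\vell V_\vell$, and every non-zero $V_\vell$ is a line.
\end{Corollary}

\subsection*{The filtration is bounded}\

The next proposition holds for every equivariant family.
We use it in the proof of Proposition~\ref{p:span}.
Recall the Riemann extension theorem:
a holomorphic function on the complement of a nowhere dense analytic subset
of a complex manifold extends holomorphically
if it is bounded near each point of that subset.

\begin{Proposition}\label{p:bounded}
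There is a positive integer $N$ such that
$$F_{(-N,\ldots,-N)}=V,\qquad\text{and}\qquad
  F_\vell=\{0\}\ \text{ whenever }\ |\vell|>N .$$
\end{Proposition}

\begin{proof}
Choose any Hermitian metric on $\frakL$, and let
$$C:=\{x\in\frakX \mid |t_j(x)|\le1\text{ for all }j\},\qquad
  Q:=\{g\in(\Cx)^n \mid \tfrac12\le|g_j|\le1\text{ for all }j\}.$$
Both sets are compact, the first because $\pi$ is proper.
So there is a positive integer $N$ such that $2^{-N}\le\|g\cdot v\|\le2^N$
for all $g\in Q$ and all unit vectors $v\in\frakL|_C$.
Because $Q\cdot C\subseteq C$, we can iterate:
\begin{equation}\label{growth}
 2^{-kN}\|v\|\ \le\ \|g^k\cdot v\|\ \le\ 2^{kN}\|v\|
 \qquad\text{for } g\in Q,\ v\in\frakL|_C,\ k\ge1 .
\end{equation}
Note that $X_\bfone\subseteq C$. Each inequality gives one of our two claims.

Let $s\in V$, and consider the section
$\sigma:=(t_1\cdots t_n)^N\tilde s$ over $\Xreg$.
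Given $x\in C\cap\Xreg$, let $k\ge1$ be the integer with
$2^{-k}<|t_1(x)\cdots t_n(x)|\le2^{1-k}$.
Then $2^{-k}<|t_j(x)|\le1$ for all $j$,
so $\pi(x)$ has a $k$th root $g$ in $Q$,
and $x=g^k\cdot y$ with $y\in X_\bfone$. By \eqref{growth},
$$\|\sigma(x)\|\ \le\ 2^{(1-k)N}\,\|g^k\cdot(s(y))\|
  \ \le\ 2^N\max_{X_\bfone}\|s\| .$$
Thus $\sigma$ is bounded on $C\cap\Xreg$.
Every point of $\frakX$ is moved into the interior of $C$
by some torus element, so, by \eqref{weight},
$\sigma$ is bounded near every point of $\frakX$.
By the Riemann extension theorem, $\sigma$ extends across
$\{t_1\cdots t_n=0\}$. That is, $s\in F_{(-N,\ldots,-N)}$.

Now let $\sigma\in\Gamma_\hol(\frakX,\frakL)$ have weight $\vell$,
with $|\vell|>N$. Take $g=(\frac12,\ldots,\frac12)$ and $y\in X_\bfone$.
By \eqref{growth} and \eqref{weight},
$$2^{-kN}\|\sigma(y)\|\ \le\ \|g^k\cdot(\sigma(y))\|
  \ =\ 2^{-k|\vell|}\,\|\sigma(g^k\cdot y)\|
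  \ \le\ 2^{-k|\vell|}\max_C\|\sigma\| .$$
Letting $k\to\infty$ gives $\sigma(y)=0$. By \eqref{F}, $F_\vell=\{0\}$.
\end{proof}

\subsection*{Restricting leaves to the special fibre}\

The averaging in the next proof is that of \cite[Lemma~2.17]{KY}.

\begin{Proposition}\label{p:embed}
If \eqref{vanishing} holds, then $\ker\Phi_\vell\subseteq F_{>\vell}$
for all $\vell$.
\end{Proposition}

\begin{proof}
For $\rho\in\Gamma_\hol(\frakX,\frakL)$ and $\vm\in\Z^n$,
define a holomorphic section by
$$\rho^{(\vm)}:=\int_{(S^1)^n}a^{-\vm}\,(a\cdot\rho)\,da ,$$
where $da$ is the Haar probability measure.
It satisfies $\tau\cdot\rho^{(\vm)}=\tau^\vm\rho^{(\vm)}$
for $\tau\in(S^1)^n$.
At each point of $\frakX$ both sides are holomorphic in $\tau$,
so they agree for all $\tau\in(\Cx)^n$. Thus $\rho^{(\vm)}$ has weight $\vm$.
Also, $a\cdot(t_j\rho)=a_j^{-1}t_j\,(a\cdot\rho)$,
so $(t_j\rho)^{(\vm)}=t_j\,\rho^{(\vm+\ve_j)}$.

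Let $\sigma\in\Gamma_\hol(\frakX,\frakL)$ have weight $\vell$
and vanish on $X_\bfzero$.
By Lemma~\ref{l:division}, $\sigma=\sum_jt_j\rho_j$
with $\rho_j\in\Gamma_\hol(\frakX,\frakL)$. Hence
$$\sigma=\sigma^{(\vell)}=\sum_jt_j\,\rho_j^{(\vell+\ve_j)} .$$
On $X_\bfone$ every $t_j$ equals $1$, so
$\sigma|_{X_\bfone}\in\sum_jF_{\vell+\ve_j}=F_{>\vell}$ by \eqref{F}.
\end{proof}

\subsection*{The leaves span and are independent}\

Let the complements $V_\vell$ be as in Theorem~\ref{t:main}(b).

\begin{Proposition}\label{p:span}
The spaces $V_\vell$ span $V$.
\end{Proposition}

\begin{proof}
Let $W$ be their span, and let $N$ be as in Proposition~\ref{p:bounded}.
If $|\vell|>N$, then $F_\vell=\{0\}\subseteq W$.
Since $F_\vell=V_\vell+\sum_jF_{\vell+\ve_j}$,
decreasing induction on $|\vell|$ gives $F_\vell\subseteq W$ for all $\vell$.
In particular, $V=F_{(-N,\ldots,-N)}\subseteq W$.
\end{proof}

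\begin{Proposition}\label{p:independent}
If \eqref{vanishing} holds, then the sum of the spaces $V_\vell$ is direct.
\end{Proposition}

\begin{proof}
Suppose that $\sum_{\vell\in A}s_\vell=0$,
where $A$ is finite and non-empty and $0\ne s_\vell\in V_\vell$.
Let $\sigma_\vell$ be the extension of $s_\vell$ to $\frakX$ of weight $\vell$.
Choose positive real numbers $w_1,\ldots,w_n$
that are linearly independent over $\Q$.
Then $\langle w,\vell\rangle$ attains its minimum on $A$
at a unique point $\vm$.
Sweeping the relation and dividing by $\bft^\vm$, we get
$$\sum_{\vell\in A}\bft^{\vell-\vm}\,\sigma_\vell=0\quad\text{ on }\Xreg .$$
Let $x\in X_\bfzero$. Because $\pi$ is a submersion,
there are points $x_\epsilon$ with
$\pi(x_\epsilon)=(\epsilon^{w_1},\ldots,\epsilon^{w_n})$
that converge to $x$ as $\epsilon\to0^+$.
For $\vell\ne\vm$ in $A$ we have
$\bft^{\vell-\vm}(x_\epsilon)=\epsilon^{\langle w,\vell-\vm\rangle}\to0$.
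So in the limit the relation reads $\sigma_\vm(x)=0$.
Thus $\Phi_\vm(s_\vm)=0$.
By Proposition~\ref{p:embed}, $s_\vm\in V_\vm\cap F_{>\vm}=\{0\}$,
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Bott-Samelson families and canonical bases}
\label{sec:BS}

For completeness, we derive the application in \cite[\S\S3--4]{KY}.
The construction is that of Karshon and Yang;
their verification of the fixed point condition is no longer needed.

\subsection*{The family}\

Let $G$ and $H$ be the complexifications of $K$ and $T$,
and let $B\supseteq H$ be a Borel subgroup.
Let $\beta_1,\ldots,\beta_n$ be the simple roots in a reduced expression
for the longest element of the Weyl group,
and let $P_1,\ldots,P_n$ be the corresponding minimal parabolic subgroups.
Let $\lambda$ be a dominant weight,
viewed as a character $b\mapsto b^\lambda$ of $B$.

Choose a one-parameter subgroup $S\colon\Cx\to H$
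that pairs with all the simple roots to the same positive integer $\kappa$,
with $\kappa$ as small as possible.
(The sum of the positive coroots shows that $\kappa=2$ can be achieved.)
Conjugation by $S(t)$ fixes $H$ and scales each positive root space
by a positive power of $t$.
So the homomorphisms $\psi_t(b):=S(t)bS(t)^{-1}$ of $B$
extend holomorphically to $t=0$, where $\psi_0$ is the projection $B\to H$.

On $\C^n\times P_1\times\cdots\times P_n\times\C$,
let $B^n$ act on the right and $H\times(\Cx)^n$ on the left by
\begin{align*}
 (t;\,p;\,v)\cdot b&=\big(t;\ p_1b_1,\ \psi_{t_2}(b_1)^{-1}p_2b_2,\ \ldots,\
       \psi_{t_n}(b_{n-1})^{-1}p_nb_n;\ b_n^\lambda v\big),\\
 (h,\tau)\cdot(t;\,p;\,v)&=\big(\tau t;\ hS(\tau_1)p_1,\ S(\tau_2)p_2,\ \ldots,\
       S(\tau_n)p_n;\ v\big).
\end{align*}
The actions commute, because $S(\tau_j)\psi_{t_j}(\cdot)S(\tau_j)^{-1}
=\psi_{\tau_jt_j}(\cdot)$.
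Let $\frakL$ be the quotient by $B^n$,
and let $\frakX$ be the same quotient without the coordinate $v$.
Forgetting $p_n,\ldots,p_1$ in turn presents $\frakX$
as a tower of holomorphic bundles over $\C^n$
with fibres $P_j/B\cong\mathbb P^1$.
So $\frakL\to\frakX\to\C^n$ is an equivariant family with an $H$-action,
the \textbf{Bott-Samelson family}.
Here $X_\bfone$ is the Bott-Samelson manifold and $X_\bfzero$ is the Bott tower.

\subsection*{The basis}\

By the Borel-Weil theorem, the holomorphic functions $f$ on $G$
with $f(gb)=b^\lambda f(g)$ for $b\in B$
form the dual of the irreducible representation of highest weight $\lambda$;
every irreducible representation of $K$ arises in this way.
By Demazure \cite[\S5]{demazure}, pullback by the multiplication map
$P_1\times\cdots\times P_n\to G$ identifies this space, $H$-equivariantly,
with $V=\Gamma_\hol(X_\bfone,\frakL|_{X_\bfone})$.
So $V$ has a $K$-invariant inner product, unique up to scale.
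Let $V_\vell$ be the orthocomplement of $F_{>\vell}$ in $F_\vell$.
It is invariant under $T$, hence under $H$.

\begin{Corollary}\label{c:basis}
If the Bott-Samelson family satisfies \eqref{vanishing},
then the non-zero spaces $V_\vell$ are $H$-invariant lines
whose direct sum is $V$.
This set of lines depends only on $T$, $B$, and the reduced expression.
\end{Corollary}

\begin{proof}
We check the hypothesis of Corollary~\ref{c:lines} by Bott's argument.
Let $f_j$ be a non-zero root vector for $-\beta_j$. The map
$(z;v)\mapsto[\bfzero;\exp(z_1f_1),\ldots,\exp(z_nf_n);v]$
trivializes $\frakL$ over an open copy of $\C^n$
in the connected manifold $X_\bfzero$.
So the sections over $X_\bfzero$ embed in the entire functions of $z$.
Acting on the right by $b_j=S(\tau_1\cdots\tau_j)^{-1}$, we see that $\tau$
multiplies $z_j$ by $(\tau_1\cdots\tau_j)^{-\kappa}$
and multiplies $v$ by a character of $(\Cx)^n$.
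Hence different monomials in $z$ have different weights,
and each weight space has dimension at most one.

Another choice of $S$ has the form $cS$,
where $c$ is a one-parameter subgroup on which all the roots are trivial,
so $c$ is central. It gives the same $\psi_t$, $\frakX$, and $\frakL$.
Acting on the right by $b_j=c(\tau_1\cdots\tau_j)^{-1}$, we see that
the action of $\tau$ on $\frakL$ changes only by the scalar
$c(\tau_1\cdots\tau_n)^{-\lambda}$.
This shifts all the indices $\vell$ by one vector
and leaves the set of lines unchanged.
\end{proof}

\section{Example}
\label{sec:example}

Karshon and Yang conjectured that $H^{\ge1}(\frakX,\calO_\frakL)=\{0\}$
for the families of Section~\ref{sec:BS}.
On the Bott tower itself, higher cohomology is known to occur;
see the twisted cubes of \cite{GK}
and the example for $\SL(4)$ in \cite[\S2]{pasquier}.
We now show that it also occurs on the total space.

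Take $G=\SL(3,\C)$ with its upper triangular Borel subgroup,
the reduced expression $s_{\alpha_1}s_{\alpha_2}s_{\alpha_1}$,
and $S(t)=\diag(t,1,t^{-1})$.
Let $b^\lambda=b_{11}^2$. Then $V$ is the space of quadratic forms on $\C^3$,
so $\dim V=6$.

\begin{Proposition}
For this Bott-Samelson family, $H^1(\frakX,\calO_\frakL)\ne\{0\}$.
\end{Proposition}

\begin{proof}
We first construct seven sections over the hypersurface $\{t_2=0\}$.
Write $(p,q,r)$ for an element of $P_1\times P_2\times P_3$;
thus $p_{31}=p_{32}=q_{21}=q_{31}=r_{31}=r_{32}=0$ and $p_{33}\ne0$. Put
$$u_1:=q_{11}r_{11}+t_3q_{12}r_{21},\qquad
  u_2:=q_{22}r_{21},\qquad u_3:=q_{32}r_{21}.$$
For $t_3\ne0$, the first column of the matrix $M:=qS(t_3)^{-1}r$
is $(u_1/t_3,u_2,u_3)$.

Let $(b_1,b_2,b_3)\in B^3$. Write $\psi_0(b_1)=\diag(a_1,a_2,a_3)$
and $c=(b_3)_{11}$.
When $t_2=0$, this element takes $M$ to $\psi_0(b_1)^{-1}Mb_3$.
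So it multiplies $u_i$ by $c/a_i$; by continuity, this also holds at $t_3=0$.
It multiplies $p_{11}$ and $p_{21}$ by $a_1$, and $p_{33}$ by $a_3$.
Now consider
$$\text{the six quadratic monomials in }\ p_{11}u_1,\ p_{21}u_1,\ p_{33}u_3,
 \qquad\text{and}\qquad u_1u_2/p_{33}.$$
Because $a_1a_2a_3=1$, each of these functions
is multiplied by $c^2=b_3^\lambda$.
So they define holomorphic sections $\sigma_1,\ldots,\sigma_7$
of $\frakL$ over $\{t_2=0\}$.
They are distinct Laurent monomials in $p_{11},p_{21},p_{33},u_1,u_2,u_3$,
and these can take any six non-zero values when $t=\bfzero$.
So the sections are linearly independent over $X_\bfzero$.
Choose $x_1,\ldots,x_7\in X_\bfzero$ such that, in local trivializations,
$\det(\sigma_i(x_k))\ne0$.

Suppose that $H^1(\frakX,\calO_\frakL)=\{0\}$.
By the exact sequence \eqref{ses} for the hypersurface $\{t_2=0\}$,
the sections $\sigma_i$ extend to $\frakX$.
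Since $\pi$ is a submersion, we can move the points $x_k$ slightly,
into a common fibre $\pi^{-1}(\tau)$ with $\tau\in(\Cx)^3$,
keeping the determinant non-zero.
This fibre then has seven independent sections.
But the action of $\tau$ identifies its space of sections with $V$,
which has dimension six.
\end{proof}

\begin{Remark}
The example concerns only the hypothesis of Corollary~\ref{c:basis}.
We do not know whether its conclusion holds for every dominant weight.
\end{Remark}

\appendix
\section{A division lemma}
\label{app:division}

Here we prove the form of the ``holomorphic Hadamard lemma'' of \cite{KY}
that we use in the proof of Proposition~\ref{p:embed}.

\begin{Lemma}\label{l:division}
Let $L$ be a holomorphic line bundle over a complex manifold $Y$,
and let $(t_1,\ldots,t_n)\colon Y\to\C^n$ be a holomorphic submersion, $n\ge1$.
Suppose that $H^d(Y,\calO_L)=\{0\}$ for $0<d<n$.
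Then every $\sigma\in\Gamma_\hol(Y,L)$ that vanishes on $\{t_1=\ldots=t_n=0\}$
has the form $\sum_jt_j\rho_j$ with $\rho_j\in\Gamma_\hol(Y,L)$.
\end{Lemma}

\begin{proof}
Let $Y':=\{t_n=0\}$ and $L':=L|_{Y'}$.
Because $t_n$ is part of a local coordinate system near each point,
we have an exact sequence of sheaves
\begin{equation}\label{ses}
 0\longrightarrow\calO_L\xrightarrow{\ t_n\ }\calO_L
  \longrightarrow\calO_{L'}\longrightarrow0 .
\end{equation}
In particular, a section that vanishes on $Y'$ is divisible by $t_n$.
This settles the case $n=1$.

Let $n>1$. The exact sequences
$$H^d(Y,\calO_L)\longrightarrow H^d(Y',\calO_{L'})
  \longrightarrow H^{d+1}(Y,\calO_L)$$
show that every holomorphic section over $Y'$ extends to $Y$ (take $d=0$),
and that $H^d(Y',\calO_{L'})=\{0\}$ for $0<d<n-1$.
By induction, applied to the submersion
$(t_1,\ldots,t_{n-1})\colon Y'\to\C^{n-1}$, we can write
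$\sigma|_{Y'}=\sum_{j<n}t_j\rho'_j$.
Extend each $\rho'_j$ to a section $\rho_j$ over $Y$.
Then $\sigma-\sum_{j<n}t_j\rho_j$ vanishes on $Y'$,
so it equals $t_n\rho_n$ for some $\rho_n\in\Gamma_\hol(Y,L)$.
\end{proof}

\end{document}
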